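\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathpartir,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\der}{\vdash}
\newcommand{\II}{\mathbb{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Cube}{\mathsf{Cube}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\fcomp}{\mathsf{fcomp}}
\newcommand{\ffill}{\mathsf{ffill}}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\Real}{\mathsf{Real}}
\newcommand{\id}{\mathsf{id}}
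\newcommand{\syn}{\mathsf{syn}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\vi}{\vec{\imath}}

\title{Higher Inductive-Inductive Types:\\ a constructive interpretation in cubical type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper extends cubical type theory with a general schema of higher
inductive-inductive types. A declaration may have parameters, several
sorts indexed by one another, and infinitary constructors of any
dimension whose boundaries contain compositions. The declared types
lie in the same universe as the data they are built from, and their
eliminator computes judgmentally on every constructor. Their
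composition operation is given by a single equation, which has the
same form for all declarations. We construct a model in cubical sets,
in a constructive meta-theory with no choice principle and no quotient
inductive types, and we prove canonicity.
\end{abstract}

\tableofcontents

\section{Introduction}

Cohen, Coquand, Huber and M\"ortberg~\cite{CCHM} gave a computational
meaning to univalence, and also to spheres and propositional
truncation. They asked for an extension to inductive families, and for
a general syntax and semantics of higher inductive types. Further
examples were treated in~\cite{CHM}, and Cavallo and Harper~\cite{CH}
gave a schema for indexed higher inductive types.

These results leave out the \emph{inductive-inductive} definitions, in
which a type is generated together with families indexed by it. The
Cauchy reals and the surreal numbers of~\cite{Book} have this form, as
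does the intrinsic syntax of type theory~\cite{AK}. Kaposi and
Kov\'acs~\cite{KK} derived induction principles for a general class of
higher inductive-inductive types and left their existence open. To our
knowledge, no general class of these types has been modeled together
with univalent universes, either classically or constructively. We
prove the following.

\begin{theorem}\label{thm:main}
Extend cubical type theory by any finite sequence of signatures
(Section~\ref{sec:sig}), each with the rules of
Section~\ref{sec:rules}.
\begin{enumerate}
\item The resulting theory has a model in cubical sets.
\item Every term of type $\NN$ in a context of names is judgmentally
equal to a numeral.
\item Every term of a declared sort in a context of names is
judgmentally equal to a constructor or a formal composition to which
no boundary equation applies.
\end{enumerate}
\end{theorem}

The meta-theory is constructive set theory with a sequence of
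Grothendieck universes. There are two obstacles to such a result, and
our two contributions remove them.

The first obstacle is composition along a line of \emph{parameters}.
It cannot be added as a constructor: parameters may be types, so the
result would leave the universe~\cite{LS}. In~\cite{CHM,CH} it is
defined by recursion, moving each constructor along the line and then
repairing its boundary. In an inductive-inductive definition the
indices of a constructor are terms built from other constructors, so
each repair changes the types of later arguments. We avoid these
repairs altogether. We keep the types at the end of the line fixed,
move their \emph{algebra structure} backwards along the line, and use
initiality to map into them.

The second obstacle is the existence of the underlying sets. An
infinitary definition with equations need not have an initial algebra
in the absence of choice~\cite{LS}, and the known constructions assume
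a choice principle~\cite{FPS} or an infinitary quotient
inductive-inductive type~\cite{KK2}. We show that boundary equations
need neither. The initial algebra is cut out of an algebra of untyped
trees. The same construction, carried out relative to the syntax,
gives canonicity.

\medskip

Sections~\ref{sec:basic} to~\ref{sec:rules} describe the type system.
Section~\ref{sec:sem} gives its semantics, and
Section~\ref{sec:can} proves canonicity. We do not prove
normalization, and the schema does not include induction-recursion;
see Section~\ref{sec:related}.

\section{Basic type theory}\label{sec:basic}

By the \emph{basic theory} we mean the system of~\cite{CCHM} with
dependent path types and a cumulative sequence of universes
$\U_0,\U_1,\dots$ containing all types. We use its notation. In
particular, $a:A[\varphi\mapsto u]$ means that $a:A$ and that $a=u$ on
$\varphi$, and composition has the rule
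\begin{mathpar}
\inferrule{\Gamma,i:\II\der A\\ \Gamma,\varphi,i:\II\der u:A\\
\Gamma\der u_0:A(i0)[\varphi\mapsto u(i0)]}
{\Gamma\der\comp^i\,A\,[\varphi\mapsto u]\,u_0:A(i1)[\varphi\mapsto u(i1)]}
\end{mathpar}

For names $\vi=i_1,\dots,i_m$, let $\partial\vi$ be the disjunction of
all the formulas $(i_k=0)$ and $(i_k=1)$. If $\Gamma,\vi\der A$ and
$\Gamma,\vi,\partial\vi\der t:A$, we write $\Cube^{\vi}A\,t$ for the
iterated dependent path type whose elements are the
$\langle\vi\rangle a$ with $a:A[\partial\vi\mapsto t]$. For $m=0$ this
is $A$. We treat telescopes as iterated $\Sigma$-types.

We shall need operations that behave like $\comp$, but only along
some lines.

\begin{definition}
Let $\Gamma,\Xi\der X$. A \emph{composition operation for $X$ along
$\Xi$} is a term former that commutes with substitution and has the
typing and boundary rule of $\comp^i X$ whenever the variables of
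$\Gamma$ are instantiated by terms not containing $i$. The variables
of $\Xi$ may be instantiated by arbitrary terms. We say that $\Gamma$
is \emph{frozen}.
\end{definition}

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item A composition operation gives a filling operation, starting from
either end of the line.
\item Composition operations are preserved by substitutions in which
the terms substituted for frozen variables mention only frozen
variables.
\item If $X$ has a composition operation along $\Xi$, and $Y$ has one
along $(\Xi,x:X)$, then $(x:X)\to Y$ and $(x:X)\times Y$ have one along
$\Xi$.
\item If $X$ has a composition operation along $\Xi$, with the names
$\vi$ frozen, then so does $\Cube^{\vi}X\,t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second statement is immediate. For the others, take the formulas
for filling and for composition in $\Pi$-, $\Sigma$- and path types
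from~\cite[Sections 4.4 and 4.5]{CCHM}, and replace $\comp$ by the
given operations. These formulas use only the typing and the boundary
rule of $\comp$, and they never make a frozen variable depend on the
direction of composition. For cubes, one composes pointwise in $\vi$
with $\partial\vi\mapsto t$ added to the system.
\end{proof}

\section{Signatures}\label{sec:sig}

\subsection{Syntax and inference rules}

Fix a telescope $\Theta$ of \emph{parameters} and a level $n$. The
telescope $\Theta$ may be large. A signature declares \emph{sorts} $B$
and \emph{constructors} $c$. It uses \emph{external} variables $x,z$
and \emph{recursive} variables $y$.

An \emph{external} type or term is a type or term of the ambient
theory that mentions no recursive variable and no symbol of the
signature. It may mention parameters, external variables, names, and
types declared by earlier signatures. Below, $T$ and $Z$ are external
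types in $\U_n$ and $e$ is an external term.
\[
\begin{array}{lcll}
\Sigma&::=&()\ \mid\ \Sigma,\,B:\sort(\Delta)\ \mid\
 \Sigma,\,c:(\Delta)\to\Cube^{\vi}B(\delta)\,t&\text{Signatures}\\[2pt]
\Delta&::=&()\ \mid\ \Delta,\,x:T\ \mid\
 \Delta,\,y:(\vec z:\vec Z)\to\Cube^{\vi}B(\delta)\,t&\text{Telescopes}\\[2pt]
\delta&::=&()\ \mid\ \delta,\,e\ \mid\
 \delta,\,\lambda\vec z.\langle\vi\rangle t&\text{Instances}\\[2pt]
t,u&::=&y\;\vec e\;\vec r\ \mid\ c\;\delta\;\vec r\ \mid\
 [\varphi_1\,t_1,\dots,\varphi_k\,t_k]&\text{Terms}\\
&\mid&\fcomp_B^i\,\delta\,[\varphi\mapsto u]\,u_0
\end{array}
\]
Each declaration may use the symbols declared before it. Sorts and
constructors may alternate freely. We write $\Delta_B$ for the
telescope of $B$. In $B(\delta)$, the \emph{index} $\delta$ is an
instance of $\Delta_B$.

Variables, constructors, instances and systems are typed as in the
basic theory. The \emph{formal composition} $\fcomp_B$ is available as
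soon as $B$ is declared, with the rule
\begin{mathpar}
\inferrule{\Gamma,i:\II\der\delta:\Delta_B\\
\Gamma,\varphi,i:\II\der u:B(\delta)\\
\Gamma\der u_0:B(\delta(i0))[\varphi\mapsto u(i0)]}
{\Gamma\der\fcomp_B^i\,\delta\,[\varphi\mapsto u]\,u_0:
 B(\delta(i1))[\varphi\mapsto u(i1)]}
\end{mathpar}
The index may vary with $i$, but the parameters do not. We write
$\ffill_B$ for the associated filling.

Equality inside a signature is the congruence generated by equality of
external terms, the rules for systems, and the \emph{boundary
equations}. These say that $y\,\vec e\,\vec r$ and $c\,\delta\,\vec r$
equal their declared boundaries on $\partial\vec r$, and that a formal
composition equals $u(i1)$ on $\varphi$.

\subsection{Examples}

\begin{example}
The inductive identity family has parameters $A:\U_n$ and $a:A$, a
sort $\mathsf{Id}:\sort(b:A)$, and a constructor
$\mathsf{refl}:\mathsf{Id}(a)$. Other inductive families, $W$-types,
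pushouts and truncations likewise have a single sort.
\end{example}

\begin{example}
The Cauchy reals of~\cite[Section 11.3]{Book} have two sorts, the
second of which expresses closeness:
\begin{align*}
R&:\sort()\\
C&:\sort(\epsilon:\mathbb Q_+,\ u:R,\ v:R)\\
\mathsf{rat}&:(q:\mathbb Q)\to R\\
\mathsf{lim}&:\big(y:\mathbb Q_+\to R,\
 h:(\epsilon\ \eta:\mathbb Q_+)\to C(\epsilon+\eta,y\,\epsilon,y\,\eta)\big)\to R\\
\mathsf{eq}&:\big(u\ v:R,\ h:(\epsilon:\mathbb Q_+)\to C(\epsilon,u,v)\big)
 \to\Path\;R\;u\;v
\end{align*}
These are followed by four constructors of $C$, whose indices mention
$\mathsf{rat}$ and $\mathsf{lim}$, and by a path constructor making
each $C(\epsilon,u,v)$ a proposition.
\end{example}

\begin{example}
For paths $p$ and $q$ in a sort, formal composition defines
\[
(p\cdot q)\,i=\fcomp^j\,[(i=0)\mapsto p\,0,\ (i=1)\mapsto q\,j]\,(p\,i).
\]
So a constructor may identify two composites, as in the presentation
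of the torus by $p\cdot q=q\cdot p$. The intrinsic syntax of type
theory~\cite{AK} is a signature with sorts of contexts, substitutions,
types and terms. It need not be truncated, and one may add higher
constructors such as a pentagon for substitution.
\end{example}

\subsection{Algebras}\label{sec:alg}

The notions in this section make sense both for types and terms of the
theory, and for families and functions in the internal language of a
presheaf category. If $\II$ and $\FF$ are regarded as external types
and boundaries as equations, they are the usual notions for an
infinitary quotient inductive-inductive signature~\cite{KK2}.

Fix a value $\theta$ of the parameters. An \emph{algebra} $A$ at
$\theta$ gives:
\begin{itemize}
\item for each sort, a family $B^A$ over $\Delta_B^A$ and a function
$\fcomp_B^A$ obeying the rule above;
\item for each constructor, a function $c^A$ of the declared type.
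\end{itemize}
The interpretations $\Delta^A$ and $t^A$ of telescopes and terms are
defined at the same time, by recursion on the signature. The
constructors and the formal compositions are the \emph{operations} of
the algebra. Its \emph{total type} $|A|$ consists of the triples
$(B,\delta,b)$ with $b:B^A(\delta)$.

A \emph{homomorphism} $f:A\to A'$ has functions
$B^A(\delta)\to B^{A'}(f\delta)$ that commute strictly with the
operations. Here $f\delta$ leaves the external entries of $\delta$
unchanged and composes its recursive entries with $f$. Homomorphisms
commute with the interpretation of terms. Algebras have finite
products, computed sortwise.

A \emph{dependent algebra} $D$ over $A$ has families
$B^D(\delta,\delta',b)$, where $b:B^A(\delta)$. The list $\delta'$ has
one entry for each recursive entry $y$ of $\delta$. This entry gives,
for all $\vec z$ and $\vec r$, an element of the relevant family over
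$y\,\vec z\,\vec r$, with the corresponding boundary. For each
operation of $A$, the dependent algebra has a dependent operation
lying over it. Taking $\Sigma$-types gives a \emph{total algebra} with
a homomorphism to $A$. A \emph{section} of $D$ is a homomorphism that
is a right inverse of this one.

\section{Higher inductive-inductive types}\label{sec:rules}

A signature $\Sigma$ adds four groups of rules to the theory. Only the
first two are needed to use the declared types. The last two explain
their composition.

\subsection{Formation, introduction and elimination}

\paragraph{(I) Formation and introduction.}
For $\theta:\Theta$ there is an algebra $I(\theta)$ at $\theta$, whose
sorts are types $B(\theta;\delta):\U_n$. We write its formal
compositions as $\fcomp_B^i(\theta;\delta)$.

\paragraph{(II) Elimination.}
A system of \emph{motives and methods} is a dependent algebra $D$ over
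$I(\theta)$ whose families are types, of any level, and in which the
dependent operation over
$\fcomp_B^i(\theta;\delta)\,[\varphi\mapsto u]\,u_0$ is
\[
\comp^i\;B^D\big(\delta,\ \delta',\
 \ffill_B^i(\theta;\delta)\,[\varphi\mapsto u]\,u_0\big)\;
 [\varphi\mapsto u']\;u_0'.
\]
Here $u'$ and $u_0'$ are the given elements over $u$ and $u_0$. Thus
$D$ is specified by one family of types for each sort and one term for
each constructor. For every such $D$ there is a section $\elim_D$.
Its equations hold judgmentally, for constructors of every dimension
and for formal compositions.

\subsection{Realizations}

Let $\theta,\theta':\Theta$. A \emph{realization} of $\theta$ in
$I(\theta')$ is an algebra at $\theta$ whose sorts are obtained by
reindexing the sorts of $I(\theta')$.

More precisely, we define by recursion on $\Sigma$ a telescope
$\Real(\theta,\theta')$, together with an algebra at $\theta$ for each
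instance $\alpha$ of it. We denote this algebra also by $\alpha$.
\begin{itemize}
\item A sort $B$ contributes an entry
\[
k_B^\alpha:\Delta_B^\alpha\to\Delta_B^{I(\theta')}.
\]
We put $B^\alpha(\delta)=B(\theta';k_B^\alpha\,\delta)$, and the formal
composition of $\alpha$ along a line $\delta$ is
$\fcomp_B^i(\theta';k_B^\alpha\,\delta)$.
\item A constructor $c$ contributes an entry $c^\alpha$, whose type is
the type of $c$ interpreted in the preceding part of $\alpha$.
\end{itemize}
There is an instance $\id:\Real(\theta',\theta')$ consisting of
identity functions and the constructors of $I(\theta')$. Its algebra
is $I(\theta')$.

\paragraph{(III) Recursion into a realization.}
For $\alpha:\Real(\theta,\theta')$ there is a homomorphism
$\map_\alpha:I(\theta)\to\alpha$. Moreover $\map_{\id}\,b=b$.

\medskip

In $\Real(\theta,\theta')$ the sorts of $I$ occur only at $\theta'$.
This is why we can compose in $\theta$ before knowing how to do so in
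$I(\theta)$.

\begin{lemma}\label{lem:real}
With $\theta'$ frozen, $\Real(\theta,\theta')$ has a composition
operation along $\theta$. It is built from the compositions of the
external types and the formal compositions of $I(\theta')$, and does
not use $\comp$ at the sorts of $\Sigma$.
\end{lemma}

\begin{proof}
We prove two statements together, by induction on the initial segments
of $\Sigma$.
\begin{itemize}
\item[(a)] The telescope of realizations of the segment has a
composition operation along $\theta$.
\item[(b)] For every telescope $\Delta$ over the segment,
$\Delta^\alpha$ has a composition operation along $(\theta,\alpha)$.
\end{itemize}

For (b) we use induction on $\Delta$. An external entry has its own
$\comp$. For a recursive entry, note that $\fcomp_B$ is a composition
operation for $B(\theta';\varepsilon)$ along $\varepsilon$, with
$\theta'$ frozen. The type $B^\alpha(\delta)$ is obtained by
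substituting $k_B^\alpha\,\delta$ for $\varepsilon$. So it has a
composition operation along $\theta$, $\alpha$, the preceding entries
of $\Delta$, and $\vec z$, by Lemma~\ref{lem:closure}(2). The rest of
that lemma handles the cube type, the function type over $\vec Z$, and
the extension of the telescope.

For (a), consider the next declaration. The type of a constructor is
built in the same way as a recursive entry, with the domain
$\Delta^\alpha$ in place of $\vec Z$. So (b) and
Lemma~\ref{lem:closure} apply to it.

For a sort $B$, the domain of $k_B^\alpha$ has a composition operation
by (b). Its codomain is the instance of that domain at
$(\theta,\alpha)=(\theta',\id)$. This instance mentions only frozen
variables, so it has a composition operation by
Lemma~\ref{lem:closure}(2). We conclude by
Lemma~\ref{lem:closure}(3).
\end{proof}

\subsection{Equality judgments for composition}

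Suppose given
\begin{mathpar}
\Gamma,j:\II\der\theta:\Theta\and
\Gamma,j:\II\der\delta:\Delta_B^{I(\theta)}\and
\Gamma,\varphi,j:\II\der u:B(\theta;\delta)\and
\Gamma\der u_0:B(\theta;\delta)(j0)[\varphi\mapsto u(j0)]
\end{mathpar}
Put $\theta'=\theta(j1)$, which does not depend on $j$. Use the
operation of Lemma~\ref{lem:real} to fill backwards from $\id$, with
the empty system. This gives
\[
\Gamma,j:\II\der\alpha:\Real(\theta,\theta')
\qquad\text{with}\qquad\alpha(j1)=\id .
\]
From it we get a line of indices at the fixed parameter $\theta'$:
\[
\Gamma,j:\II\der\varepsilon=k_B^\alpha\,(\map_\alpha\,\delta):
\Delta_B^{I(\theta')}.
\]

\paragraph{(IV) Composition.} We add the equation
\begin{multline}\label{eq:comp}
\comp^j\,B(\theta;\delta)\,[\varphi\mapsto u]\,u_0\\
=\ \fcomp_B^j(\theta';\varepsilon)\,
[\varphi\mapsto\map_\alpha\,u]\,(\map_{\alpha(j0)}\,u_0).
\end{multline}

\begin{lemma}\label{lem:comp}
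The right-hand side of~\eqref{eq:comp} has type
$B(\theta;\delta)(j1)[\varphi\mapsto u(j1)]$.
\end{lemma}

\begin{proof}
On $\varphi$, the term $\map_\alpha\,u$ has type
$B^\alpha(\map_\alpha\,\delta)=B(\theta';\varepsilon)$. The term
$\map_{\alpha(j0)}\,u_0$ has type $B(\theta';\varepsilon(j0))$, and on
$\varphi$ it equals $(\map_\alpha\,u)(j0)$. So the formal composition
is well formed, and it has type
\[
B(\theta';\varepsilon(j1))[\varphi\mapsto(\map_\alpha\,u)(j1)].
\]
At $j=1$ we have $\alpha=\id$, so both $k_B^\alpha$ and $\map_\alpha$
are identities. Hence $\varepsilon(j1)=\delta(j1)$ and
$(\map_\alpha\,u)(j1)=u(j1)$.
\end{proof}

For a pushout, a realization is a cocone from the span $\theta$ to the
pushout of the span $\theta'$. Equation~\eqref{eq:comp} then moves the
universal cocone backwards along the line of spans and maps into its
vertex.

\begin{remark*}
If $\theta$ does not depend on $j$, then $\comp$ and $\fcomp$ are
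connected by the path
\[
\langle k\rangle\;\comp^j\,B(\theta;\delta)\,
\big[\varphi\mapsto u,\ (k=1)\mapsto
\ffill_B^j(\theta;\delta)\,[\varphi\mapsto u]\,u_0\big]\,u_0 .
\]
So the composites in the boundary of a constructor agree, up to a
path, with the ordinary composites in the declared type.
\end{remark*}

\section{Semantics}\label{sec:sem}

\subsection{Two presheaf categories}

We build the cubical set model and the model for canonicity at the
same time.

A \emph{model} in a presheaf category consists of presheaves $\Ty_n$,
families $\Tm$ over them, and an operation or equation for each rule.
The rules are read in the internal language: hypotheses become
function arguments, names become elements of $\II$, and restrictions
become propositions. Such a model interprets contexts as presheaves
and types as maps into the $\Ty_n$.

In this reading, a composition operation for a family $X$ over
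$\Gamma$ is a function defined on lines $\II\to\Gamma$.
Lemmas~\ref{lem:closure}, \ref{lem:real} and~\ref{lem:comp} hold for
arbitrary families, with the same formulas. They do not require the
families to be of the form $\Tm(A)$.

Let $\CC$ be the cube category of~\cite{CCHM}. Fix a theory as in
Theorem~\ref{thm:main}. Let $\Syn$ be its category of contexts of the
form $(J;\Gamma)$, where $J$ is a finite set of names and $\Gamma$
declares only term variables. Morphisms are substitutions, and
everything is taken up to judgmental equality. Forgetting $\Gamma$
gives a functor $\Syn\to\CC$, along which we restrict $\II$ and $\FF$.

Types and terms form a model $M_0$ in presheaves on $\Syn$. Indeed,
names can be moved to the front of a context, and by the rules for
systems a term in a context restricted by $\varphi$ is the same as a
compatible family of terms on the faces of $\varphi$.

We work in presheaves on a category $\GG$, which is one of the
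following.
\begin{itemize}
\item For the cubical set model, $\GG=\CC$.
\item For canonicity, $\GG$ contains $\CC$ and $\Syn$ as disjoint full
subcategories. The maps from $(J;\Gamma)$ to an object $K$ of $\CC$
are the maps $J\to K$ in $\CC$. There are no maps from $\CC$ to
$\Syn$.
\end{itemize}
Objects of $\CC$ are \emph{cube stages} and objects of $\Syn$ are
\emph{syntactic stages}. We use the same words in slices. Let $\syn$
be the proposition that holds exactly at the syntactic stages. It is
false if $\GG=\CC$. In both cases $M_0$ is a model defined on $\syn$,
and we mark its components with a superscript $0$.

In both cases $\II$ and $\FF$ come from $\CC$. So at each stage a face
formula is decidably true or not, and a true disjunction has a true
disjunct. A family is \emph{$n$-small} if its sets lie in the $n$-th
Grothendieck universe.

\begin{theorem}[{\cite{CCHM,CHS}}]\label{thm:core}
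There is a model $M$ of the basic theory in presheaves on $\GG$ that
restricts to $M_0$ on $\syn$ and has the following properties.
\begin{enumerate}
\item The family $\Tm$ over $\Ty_n$ is $n$-small.
\item Let $X$ be an $n$-small family over a presheaf $\Gamma$, with a
composition operation. Suppose that on $\syn$ we have
$A_0:\Gamma\to\Ty_n^0$ and an isomorphism $X\cong\Tm^0(A_0)$
preserving composition. Then $A_0$ and this isomorphism extend to a
map $A:\Gamma\to\Ty_n$ and an isomorphism $X\cong\Tm(A)$ preserving
composition.
\item At a cube stage, every element of $\Tm(\NN)$ is a numeral.
\end{enumerate}
\end{theorem}

For $\GG=\CC$ this is the model of~\cite{CCHM}. In the other case it
is the computability model of Coquand, Huber and Sattler~\cite{CHS},
written in the style of Sterling and Angiuli~\cite{SA}.
Appendix~\ref{app:core} gives the construction in this form.

\subsection{Trees}

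Let $\Sigma$ be a signature whose parameters and external types have
been interpreted in $M$. We work in an arbitrary slice, with a value
$\theta$ of the parameters and an $n$-small algebra $A_0$ at $\theta$
defined on $\syn$.

All operations can be described in one way. For each operation $o$
there are:
\begin{itemize}
\item an $n$-small type $X_o$ of \emph{external data};
\item a face formula $\varphi_o(x)$ for $x:X_o$;
\item an $n$-small type $Y_o(x)$ of \emph{positions} for $x:X_o$.
\end{itemize}
An argument list $a$ of $o$ in an algebra $A$ is determined by its
external data $x(a):X_o$ and its \emph{components}, which form a
function $Y_o(x(a))\to|A|$.

For $c\,\delta\,\vec r$, the external data are $\vec r$ and the
external entries of $\delta$, and the face formula is
$\partial\vec r$. A position is a recursive entry of $\delta$ together
with values for its $\vec z$ and $\vi$.

For $\fcomp_B^i\,\delta\,[\varphi\mapsto u]\,u_0$, the external data
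are $\varphi$ and the line of external entries of $\delta$, and the
face formula is $\varphi$. The components are those of $\delta$ at
each $i$, the values of $u$, and $u_0$.

Since external types do not mention recursive variables, $X_o$,
$\varphi_o$ and $Y_o$ do not depend on the algebra. Order the
operations as they are declared, placing $\fcomp_B$ at the declaration
of $B$. Then we have:
\begin{quote}
$(*)$ On $\varphi_o(x(a))$, the element $o(a)$ is the value of a term
whose variables are given by $a$ and whose operations all come
before $o$.
\end{quote}

The next lemma is a $W$-type with reductions in the sense of
Swan~\cite{Swan}. A similar construction appears in~\cite{CHM}.

\begin{lemma}\label{lem:trees}
There is an $n$-small presheaf $\TT$ with a map $\leaf:|A_0|\to\TT$,
defined on $\syn$, and elements
\[
\node_o(x,r,v):\TT[\varphi_o(x)\vee\syn\mapsto v]
\]
for $x:X_o$, $r:Y_o(x)\to\TT$ and $v$ a partial element of $\TT$ on
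$\varphi_o(x)\vee\syn$. It has the following properties.
\begin{enumerate}
\item At syntactic stages, $\leaf$ is a bijection.
\item At a cube stage, every element is $\node_o(x,r,v)$ for a unique
tuple $(o,x,r,v)$ such that $\varphi_o(x)$ is not true.
\item Call the values of $r$ and $v$ in (2), at all restrictions, the
\emph{subtrees} of that element. The subtree relation is well founded.
\end{enumerate}
\end{lemma}

\begin{proof}
Define sets of raw trees at all stages simultaneously, by induction.
A raw tree at a syntactic stage $s$ is an element of $|A_0|(s)$. A raw
tree at a cube stage $s$ is a tuple $(o,x,r,v)$, where:
\begin{itemize}
\item $x\in X_o(s)$ and $\varphi_o(x)$ is not true;
\item $r$ assigns a raw tree at $s'$ to every $f:s'\to s$ and every
position in $Y_o(xf)$;
\item $v$ assigns a raw tree at $s'$ to every $f:s'\to s$ at which
$\varphi_o(x)\vee\syn$ is true.
\end{itemize}
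Restrict leaves as in $A_0$. The restriction of $(o,x,r,v)$ along $f$
is $v(f)$ if $\varphi_o(x)\vee\syn$ is true at $f$. Otherwise it is
$(o,xf,rf,vf)$, where $rf$ and $vf$ are obtained by precomposing with
$f$. The case distinction is decidable.

Let $\TT$ consist of the raw trees in which, hereditarily, $r$ and $v$
commute with restriction. These trees are closed under restriction,
and restriction is functorial on them. Define $\node_o(x,r,v)$ to be
$v(\mathrm{id})$ if $\varphi_o(x)\vee\syn$ is true, and $(o,x,r,v)$
otherwise. This commutes with restriction, and (1)--(3) hold by
construction.
\end{proof}

\subsection{Initial algebras}

We first record how subalgebras are generated. A subpresheaf
$P\subseteq|A|$ is \emph{closed under $o$} if it contains $o(a)$
whenever it contains all components of $a$. It is \emph{closed} if it
is closed under all operations.

\begin{lemma}\label{lem:sub}
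\leavevmode
\begin{enumerate}
\item Suppose that $P$ is closed under the operations occurring in a
term $t$. If the components of the variables lie in $P$, then so does
the value of $t$.
\item Let $S\subseteq|A|$ be a subpresheaf that contains the
components of the index of each of its elements. Then the least closed
subpresheaf containing $S$ is the total type of a subalgebra.
\item A homomorphism that is injective on total types is an
isomorphism onto a subalgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is proved by induction on $t$. For a system, one
of its face formulas is true at the stage considered.

For the second, the least closed subpresheaf $P$ exists by an
inductive definition. Let $P'\subseteq P$ consist of the elements
whose index has all its components in $P$. The components of the index
of $o(a)$ are values of terms in $a$, so $P'$ is closed by (1). It
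contains $S$, hence $P'=P$. Restricting all sorts to $P$ therefore
gives a subalgebra with total type $P$.

For the third, we check that an argument list whose components lie in
the image has a unique preimage. Each component has a unique preimage.
By induction along the telescope, these preimages have the required
indices and boundaries, because equations between them can be checked
after applying the homomorphism. Hence the image is closed, and the
inverse function on the image is a homomorphism.
\end{proof}

\begin{theorem}\label{thm:initial}
There is an $n$-small algebra $I$ at $\theta$, with an isomorphism
$e:I\to A_0$ on $\syn$, such that:
\begin{enumerate}
\item for every algebra $A$ and every homomorphism $h:A_0\to A$
defined on $\syn$, there is a unique homomorphism $I\to A$ equal to
$h\circ e$ on $\syn$;
\item at a cube stage, every element of $|I|$ has the form $o(a)$ with
$\varphi_o(x(a))$ not true.
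\end{enumerate}
The construction commutes with substitution in $\theta$ and $A_0$.
\end{theorem}

The proof follows Dedekind's pattern: an algebra is initial if its
operations are injective and generate it. Here injectivity holds only
away from the boundaries.

\begin{proof}
\emph{Step 1: an algebra of trees.} We define an algebra $W$ and an
isomorphism $e:W\to A_0$ on $\syn$, by recursion on the signature. For
a sort $B$, let
\[
B^W(\delta)=\{\,w:\TT\mid\text{on }\syn,\ w=\leaf(B,e\delta,b)
\text{ for some }b:B^{A_0}(e\delta)\,\},
\]
and let $e(w)$ be this $b$, which is unique.

Let $o$ be an operation, and let $a$ be an argument list in the part
of $W$ already constructed. Let $r$ send each position to the tree of
the corresponding component of $a$. Define a partial element $v$ as
follows. On $\varphi_o(x(a))$ it is the value prescribed by $(*)$,
which is already defined. On $\syn$ it is the leaf of $o^{A_0}(ea)$.
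These agree where both apply, because $e$ commutes with the earlier
operations and $A_0$ satisfies the boundary equation of $o$. Put
\[
o^W(a)=\node_o(x(a),r,v).
\]
This element lies in the required sort and satisfies the boundary
equation, and $e$ commutes with $o$.

\smallskip
\emph{Step 2: a relation.} Given $A$ and $h$, let $G\subseteq W\times A$
be the least subalgebra containing the graph of $h\circ e$ on $\syn$.
It exists by Lemma~\ref{lem:sub}(2). At syntactic stages $G$ is exactly
this graph, since the condition of lying in the graph on $\syn$
defines a closed subpresheaf.

\smallskip
\emph{Step 3: head forms.} Say that an element of $|G|$ at a cube
stage is \emph{in head form} if it equals $o(a)$, for an argument list
$a$ in $G$ with $\varphi_o(x(a))$ not true. Let $N\subseteq|G|$ consist
of the elements all of whose restrictions to cube stages are in head
form. It is a subpresheaf, and it contains all elements at syntactic
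stages.

We show that $N$ is closed under each operation $o$, by induction on
the order of the operations. Let $a$ have its components in $N$, and
restrict $o(a)$ along a map $f$ from a cube stage. The result is
$o(af)$. If $\varphi_o(x(af))$ is not true, it is in head form.
Otherwise, by $(*)$, it is the value at $af$ of a term involving only
earlier operations. This value lies in $N$, by the induction
hypothesis and Lemma~\ref{lem:sub}(1).

So $N$ is closed, and $N=|G|$ by the minimality of $G$.

\smallskip
\emph{Step 4: an element of $|G|$ is determined by its tree.} We use
well-founded induction on the tree. At a syntactic stage, the tree is
a leaf. It determines an element of $|A_0|$, and so an element of the
graph.

At a cube stage, let two elements have the same tree. By Step~3 they
have head forms $o(a)$ and $o'(a')$. By Lemma~\ref{lem:trees}(2), we
have $o=o'$ and $x(a)=x(a')$, and corresponding components of $a$ and
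$a'$ have the same tree. These trees are subtrees of the given one, so
the components are equal by the induction hypothesis. Hence $a=a'$.

\smallskip
\emph{Step 5: conclusion.} Let $I\subseteq W$ be the least subalgebra
containing all elements on $\syn$. By Step~4, the projection
$G\to W$ is injective on total types. By Lemma~\ref{lem:sub}(3) its
image is a subalgebra, and this subalgebra contains all elements on
$\syn$. So the image contains $I$. Conversely, the preimage of $I$ is
closed and contains the generators of $G$, so it is all of $G$. Thus
$G\cong I$, and $G$ is the graph of a homomorphism $I\to A$ equal to
$h\circ e$ on $\syn$.

The graph of any other such homomorphism is closed and contains the
generators of $G$. It therefore contains $G$, and the two
homomorphisms are equal. This proves (1), and (2) is Step~3
transferred along $G\cong I$.

Finally, the sets defining $\TT$, $W$ and $I$ at a stage $s$ are
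$n$-small, and they refer only to the restrictions of $\theta$ and
$A_0$ along maps into $s$. So they commute with substitution.
\end{proof}

\begin{corollary}\label{cor:section}
Let $D$ be a dependent algebra over $I$. Every section of $D$ defined
on $\syn$ extends uniquely to a section of $D$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:initial}(1) to the total algebra of $D$. The
composite of the resulting homomorphism with the projection to $I$ is
the identity on $\syn$. By uniqueness it is the identity.
\end{proof}

Theorem~\ref{thm:initial} holds in every slice, and the homomorphisms
it provides are unique. They therefore commute with substitution, and
can be used as functions of $\theta$, $A$ and $h$ in the internal
language.

\subsection{Interpretation of the syntax}

\begin{theorem}\label{thm:sound}
The model $M$ extends to a model of the whole theory that restricts to
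$M_0$ on $\syn$.
\end{theorem}

\begin{proof}
We treat the signatures in the order of their declaration. When we
reach $\Sigma$, its parameters and external types have already been
interpreted. For $\theta:\Theta$, rule (I) of $M_0$ gives an algebra
$I^0(\theta)$ on $\syn$. Let $I(\theta)$ be the algebra of
Theorem~\ref{thm:initial} for $A_0=I^0(\theta)$. We identify the two on
$\syn$ by $e$. At this point the sorts of $I(\theta)$ are only
families of sets.

\emph{Rule (III).} A realization $\alpha$ of $\theta$ in $I(\theta')$
is an algebra at $\theta$. On $\syn$, the syntactic $\map_\alpha$ is a
homomorphism into it. Define $\map_\alpha$ as the unique extension. The
homomorphism $\map_{\id}$ is the identity on $\syn$, by the syntactic
equation, and hence everywhere, by uniqueness.

\emph{Rules (I) and (IV).} For a sort $B$, consider the $n$-small
family $B^{I(\theta)}(\delta)$ over the presheaf of all pairs
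$(\theta,\delta)$. Lemma~\ref{lem:real} needs only the compositions of
the external types and the formal compositions of $I(\theta')$, all of
which are available. So the right-hand side of~\eqref{eq:comp} is
defined, and by Lemma~\ref{lem:comp} it is a composition operation for
this family.

Each ingredient of this operation restricts on $\syn$ to its syntactic
counterpart. Since $M_0$ satisfies~\eqref{eq:comp}, the operation
restricts to the syntactic $\comp$ of $B$. By
Theorem~\ref{thm:core}(2) we obtain a type $B(\theta;\delta):\Ty_n$
that extends the syntactic one, with this family of elements and this
composition. Transport the operations and $\map$ along the resulting
isomorphisms. Then (I) holds, and (IV) holds by definition.

\emph{Rule (II).} Motives and methods in $M$ give a dependent algebra
$D$ over $I(\theta)$. On $\syn$ it has the syntactic $\elim_D$ as a
section. Its extension by Corollary~\ref{cor:section} interprets
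$\elim_D$ and satisfies all the required equations strictly.
\end{proof}

For $\GG=\CC$ this proves Theorem~\ref{thm:main}(1).

\section{Canonicity}\label{sec:can}

We now take for $\GG$ the category that contains $\Syn$, and interpret
the syntax in the model $M$ of Theorem~\ref{thm:sound}. A context $J$
of names is interpreted as $\II^J$, which is represented by the cube
stage $J$. So a term $J\der t:A$ gives an element $\bar t$ of the
interpretation of $A$ at that stage.

Since $M$ restricts to $M_0$ on $\syn$, induction on derivations shows
that on syntactic stages the interpretation sends every expression to
itself. In particular, the restriction of $\bar t$ to the syntactic
stage $(J;())$ is $t$, up to judgmental equality.

If $A=\NN$, then $\bar t$ is a numeral by Theorem~\ref{thm:core}(3).
Its restriction is the same numeral, so $t$ is judgmentally equal to
it.

If $A=B(\theta;\delta)$, then Theorem~\ref{thm:initial}(2) gives
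$\bar t=o(a)$, where the face formula of $o$ is not $1_\FF$.
Restriction to $(J;())$ commutes with $o$ and leaves this formula
unchanged. Hence $t$ is judgmentally equal either to
$c\;\delta'\,\vec r$ with $\partial\vec r\neq1_\FF$, or to a formal
composition with $\varphi\neq1_\FF$. This completes the proof of
Theorem~\ref{thm:main}.

The numeral is unique, since distinct numerals have distinct values in
the cubical set model. As the argument is constructive, it computes
this numeral. For instance, a closed natural number defined using
univalence and the eliminator of the Cauchy reals can be evaluated.

\section{Related and future work}\label{sec:related}

The closest earlier work is that of Cavallo and Harper~\cite{CH}, who
prove canonicity for indexed higher inductive types in a Cartesian
cubical theory. Formal composition as a constructor goes back
to~\cite{CCHM}. From~\cite{CH} we take its extension to lines of
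indices, and its use in the boundaries of other constructors. Their
schema declares a single family whose indices come from previously
given types. Hugunin~\cite{Hugunin} constructs inductive-inductive
types without path constructors in cubical type theory.

Lumsdaine and Shulman~\cite{LS} interpret a large class of higher
inductive types in model categories. Their construction does not cover
induction-induction, and it does not make the universes closed under
parametrized higher inductive types; see also~\cite{Shulman}.
Uemura~\cite{Uemura} proves a form of canonicity for higher inductive
types in $(\infty,1)$-categories. Our use of the fixed family
$B(\theta';-)$ in place of a universe is in the spirit of the local
universes of Lumsdaine and Warren~\cite{LW}.

Canonicity for the basic theory is due to Huber~\cite{Huber}. Our
proof builds on the later semantic arguments of~\cite{CHS,SA}. We
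leave the following questions open.

\begin{enumerate}
\item Does the extended theory have normalization and decidable type
checking? The equation $\map_{\id}\,b=b$ is used only on the face
$(j=1)$ in Lemma~\ref{lem:comp}, so an implementation could guard it
by a face formula. Normal forms for cubical theories are studied
in~\cite{SA,Huang}.
\item The signatures of Kaposi and Kov\'acs~\cite{KK} use identity
elimination where ours use formal composition. We have not compared
their induction principles formally with rule (II).
\item Can the schema include higher induction-recursion? The equations
of the recursive function would be strict conditions on a realization,
so Lemma~\ref{lem:real} does not apply to them.
\item Does the construction extend to the higher sheaf models
of~\cite{CHoS}?
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{AK} T.~Altenkirch and A.~Kaposi. Type theory in type theory
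using quotient inductive types. In \emph{POPL}, 2016.

\bibitem{CH} E.~Cavallo and R.~Harper. Higher inductive types in
cubical computational type theory. \emph{Proc.\ ACM Program.\ Lang.}
3 (POPL), 2019.

\bibitem{CCHM} C.~Cohen, T.~Coquand, S.~Huber and A.~M\"ortberg.
Cubical type theory: a constructive interpretation of the univalence
axiom. arXiv:1611.02108, 2016.

\bibitem{CHoS} T.~Coquand, J.~H\"ofer and C.~Sattler. Constructive
higher sheaf models with applications to synthetic mathematics.
arXiv:2605.15126, 2026.

\bibitem{CHM} T.~Coquand, S.~Huber and A.~M\"ortberg. On higher
inductive types in cubical type theory. In \emph{LICS}, 2018.

\bibitem{CHS} T.~Coquand, S.~Huber and C.~Sattler. Canonicity and
homotopy canonicity for cubical type theory. \emph{Log.\ Methods
Comput.\ Sci.} 18(1), 2022.

\bibitem{FPS} M.~Fiore, A.~M.~Pitts and S.~C.~Steenkamp. Quotients,
inductive types, and quotient inductive types. \emph{Log.\ Methods
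Comput.\ Sci.} 18(2), 2022.

\bibitem{Huang} X.~Huang. Normal forms in cubical type theory.
arXiv:2603.24923, 2026.

\bibitem{Huber} S.~Huber. Canonicity for cubical type theory.
\emph{J.\ Automat.\ Reason.} 63, 2019.

\bibitem{Hugunin} J.~Hugunin. Constructing inductive-inductive types
in cubical type theory. In \emph{FoSSaCS}, 2019.

\bibitem{KK} A.~Kaposi and A.~Kov\'acs. Signatures and induction
principles for higher inductive-inductive types. \emph{Log.\ Methods
Comput.\ Sci.} 16(1), 2020.

\bibitem{KK2} A.~Kov\'acs and A.~Kaposi. Large and infinitary quotient
inductive-inductive types. In \emph{LICS}, 2020.

\bibitem{LOPS} D.~R.~Licata, I.~Orton, A.~M.~Pitts and B.~Spitters.
Internal universes in models of homotopy type theory. In \emph{FSCD},
2018.

\bibitem{LS} P.~LeF.~Lumsdaine and M.~Shulman. Semantics of higher
inductive types. \emph{Math.\ Proc.\ Cambridge Philos.\ Soc.} 169,
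2020.

\bibitem{LW} P.~LeF.~Lumsdaine and M.~A.~Warren. The local universes
model: an overlooked coherence construction for dependent type
theories. \emph{ACM Trans.\ Comput.\ Log.} 16(3), 2015.

\bibitem{OP} I.~Orton and A.~M.~Pitts. Axioms for modelling cubical
type theory in a topos. \emph{Log.\ Methods Comput.\ Sci.} 14(4), 2018.

\bibitem{Shulman} M.~Shulman. All $(\infty,1)$-toposes have strict
univalent universes. arXiv:1904.07004, 2019.

\bibitem{SA} J.~Sterling and C.~Angiuli. Normalization for cubical
type theory. In \emph{LICS}, 2021.

\bibitem{Swan} A.~Swan. W-types with reductions and the small object
argument. arXiv:1802.07588, 2018.

\bibitem{Uemura} T.~Uemura. Higher inductive types in
$(\infty,1)$-categories. Preprint, 2024.

\bibitem{Book} The Univalent Foundations Program. \emph{Homotopy Type
Theory: Univalent Foundations of Mathematics}. Institute for Advanced
Study, 2013.

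\end{thebibliography}

\appendix

\section{Details of the model of the basic theory}\label{app:core}

We give the construction behind Theorem~\ref{thm:core}. Let
$\mathcal U_n$ be the Hofmann--Streicher universe of $n$-small
presheaves on $\GG$. We use two known facts.

The first is \emph{realignment}~\cite[Theorem 8.4]{OP}. Let $\psi$ be
a proposition that is decidable at each stage, and suppose that
$X:\mathcal U_n$ is isomorphic on $\psi$ to a partial type $X_0$. Then
$X$ is isomorphic to a type equal to $X_0$ on $\psi$, by an
isomorphism extending the given one. This applies to $\syn$ and to
$\varphi\vee\syn$.

The second concerns the interval. The product of a representable
presheaf on $\GG$ with $\II$ is representable, by adding a fresh name.
Hence $(-)^{\II}$ has a right adjoint. By~\cite{LOPS}, for every family
$C$ over $P^{\II}$ there is then a map $P'\to P$ with the following
property: lifts of any $\Gamma\to P$ to $P'$ correspond, naturally in
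$\Gamma$, to sections of $C$ over $\Gamma^{\II}$.

\subparagraph*{Types}
Let $P$ consist of the pairs $(A_0,X)$, where $A_0:\Ty_n^0$ is defined
on $\syn$, and $X:\mathcal U_n$ equals $\Tm^0(A_0)$ on $\syn$. For a
line in $P$, let $C$ be the type of composition functions for $X$
along that line which agree on $\syn$ with the syntactic $\comp$.
Define $\Ty_n$ to be the resulting $P'$, and let $\Tm$ be given by
$X$.

On $\syn$, the family $C$ is a singleton and $P\cong\Ty_n^0$. So
$\Ty_n\cong\Ty_n^0$ on $\syn$, and we realign to make this an
equality. Property (1) is immediate. For property (2), realign the
given family to obtain a map $\Gamma\to P$. Its composition operation
is then a section of $C$ over $\Gamma^{\II}$, and so gives a lift to
$\Ty_n$.

\subparagraph*{Products, sums and paths}
Form the corresponding types of the internal language from the
families $\Tm$, with the composition operations of
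Lemma~\ref{lem:closure}. On $\syn$ they are isomorphic to the families
of terms of the syntactic type formers, by the $\beta$- and
$\eta$-rules. These isomorphisms preserve composition, by the equality
judgments of~\cite[Section 4.5]{CCHM}. Property (2) gives the type
formers of $M$.

\subparagraph*{Glueing}
For $\Glue\,[\varphi\mapsto(T,f)]\,A$, take the type of pairs $(t,a)$
with $t:\Tm(T)$ on $\varphi$ and $a:\Tm(A)[\varphi\mapsto f\,t]$. It is
isomorphic to $\Tm(T)$ on $\varphi$, and to the syntactic family on
$\syn$, compatibly where both hold. Realign it along
$\varphi\vee\syn$.

The algorithm of~\cite[Section 6.2]{CCHM} gives a composition
operation. It agrees with the syntactic one on $\syn$, and with that
of $T$ on lines where $\varphi$ holds throughout. By naturality of
lifts, the resulting element of $\Ty_n$ equals $T$ on $\varphi$.

\subparagraph*{Universes}
The family of elements of $\U_n$ is $\Ty_n$. Its composition is
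defined by glueing, as in~\cite[Section 7.1]{CCHM}, and so agrees with
the syntactic one on $\syn$. Property (2), at level $n+1$, gives the
type $\U_n$. All these constructions commute with the inclusions
between levels.

\subparagraph*{Natural numbers}
Take the presheaf that is $\Tm^0(\NN)$ at syntactic stages and the set
of numerals at cube stages. At a cube stage, a partial line of
numerals that starts at $u_0$ is constantly $u_0$, and we let
composition return $u_0$. This commutes with restriction to syntactic
stages, by the equations for $\comp$ at $\NN$. The recursor is the
syntactic one at syntactic stages, and is defined by induction on the
numeral at cube stages. Property (3) holds by definition.

\end{document}
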